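\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\m}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Quasilinear equations with controlled growth]{Universal pointwise and H\"older estimates for quasilinear equations with controlled growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for coercive quasilinear equations of $m$-Laplace type whose Carath\'eodory nonlinearities have controlled, that is, critical, growth. For Morrey data and domains with uniformly thick complement, Byun, Palagachev and Shin proved global H\"older continuity of weak solutions, with bounds depending on the uniform integrability of $|Du|^m$.

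For $m<n$ we replace these bounds by estimates whose constants do not depend on the solution. In any open set and for arbitrary data, every weak solution is dominated by a Wolff-type potential of the data plus at most $C\int|u|^{m^*}dx$ standard bubbles. Both the profile and the number of the bubbles are sharp. Under the thickness condition there is a corresponding oscillation estimate with a universal H\"older exponent. The results extend to every supercritical growth exponent under an optimal integrability assumption.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with a priori estimates, pointwise and in H\"older norms up to the boundary, for weak solutions of the Dirichlet problem
\begin{equation}\label{1}
\begin{cases}
\mathrm{div\,}\big(\ba(x,u,Du)\big)=b(x,u,Du)+\nu & \text{in}\ \Omega,\\
u=0 & \text{on}\ \partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\mr^n$, $n\ge2$, is open, $\nu$ is a signed Radon measure, and $\ba$, $b$ are Carath\'eodory maps. The operator is coercive and modelled on $\Delta_mu=\mathrm{div\,}(|Du|^{m-2}Du)$, $1<m\le n$. It need not be monotone, or continuous in $x$. The basic case is that of \textit{controlled growth}, where for $m<n$
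$$
|b(x,u,Du)|\le\Lambda\Big(\psi(x)+|u|^{m^*-1}+|Du|^{\frac{m(m^*-1)}{m^*}}\Big),\qquad m^*=\frac{nm}{n-m},
$$
and a function $\varphi$ plays the role of $\psi$ in the corresponding bounds for $\ba$. We speak of \textit{Morrey data} when
\begin{equation}\label{2}
\begin{gathered}
\varphi\in L^{p,\lambda}(\Omega),\quad \psi\in L^{q,\mu}(\Omega),\quad \nu\in\mathcal R^{1,\omega}(\Omega),\qquad p\ge\frac m{m-1},\quad q\ge1,\\
\beta:=\min\Big\{\frac{(m-1)p+\lambda-n}{(m-1)p},\ \frac{mq+\mu-n}{(m-1)q},\ \frac{m+\omega-n}{m-1}\Big\}>0 .
\end{gathered}
\end{equation}

The regularity theory of \eqref{1} goes back to De~Giorgi \cite{DG}, Serrin \cite{S} and Ladyzhenskaya and Ural'tseva \cite{LU}. Gariepy and Ziemer \cite{GZ} treated capacitary conditions at the boundary, and Lieberman \cite{L} obtained interior estimates with measures among the data. Byun, Palagachev and Shin \cite[Theorems~2.1 and~2.3]{BPS} proved that under controlled growth every weak solution is bounded and H\"older continuous in $\overline\Omega$. They assume that $\Omega$ is bounded with uniformly $m$-thick complement, and that \eqref{2} holds with $p>\frac m{m-1}$. Their bounds, and their H\"older exponent, depend on $\|Du\|_{L^m}$ and on the \textit{uniform integrability} of $|Du|^m$. So they give no common estimate for a family of solutions with bounded energy. This dependence cannot simply be erased, because solutions of critical equations may concentrate.

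Two separate theories suggest what the right estimate should be. The first bounds solutions by Wolff potentials of the data. It is due to Kilpel\"ainen and Mal\'y \cite{KM}; see \cite{MZ} for general structures and \cite{KuM} for oscillation estimates. For equations with a power source and small data, Phuc and Verbitsky \cite{PV} constructed a solution obeying such a bound. Other solutions of the same problem need not obey it.

The second is the blow-up theory of critical equations. Sequences of solutions with bounded energy split, in the energy space, into a weak limit and finitely many \textit{bubbles} \cite{St,MW}. For Yamabe-type equations this description also holds pointwise, by Druet, Hebey and Robert \cite{DHR} for positive solutions and by Premoselli \cite{P} for sign-changing ones. Polyharmonic versions are given in \cite{R,CP}. These works use a smooth linear principal part, and their constants depend on the energy bound or on the sequence. For the $m$-Laplacian, V\'etois \cite{V} found the sharp decay of a single entire solution, with a constant depending on it, and integral estimates in the presence of several bubbles appear in \cite{CPY}. We know of no sharp pointwise multi-bubble bound for $m\neq2$.

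We combine the two pictures. For $m<n$ and controlled growth, \textit{every} weak solution of \eqref{1} satisfies
\begin{equation}\label{intro}
|u(x)|\le C\bigg(\mathcal P(x)+\sum_{i=1}^N\rho_i^{-\frac{n-m}m}\Big(1+\frac{|x-x_i|}{\rho_i}\Big)^{-\frac{n-m}{m-1}}\bigg),\quad N\le C\int_\Omega|u|^{m^*}dx,
\end{equation}
where $\mathcal P$ is a Wolff-type potential of the data (Theorem~\ref{thm1}). The constant $C$ depends only on $n$, $m$ and the growth and coercivity constants. It is independent of the domain, the data and the solution, and in particular of the energy. No boundary regularity and no Morrey condition are needed. If the complement is uniformly thick, an oscillation estimate of the same form holds, with an exponent independent of the data and of $u$ (Theorem~\ref{thm2}). Both theorems remain true for supercritical growth if $u$ lies in the scale-invariant Lebesgue space.

For Morrey data we recover the two theorems of \cite{BPS}, now with explicit dependence on $u$ and including the endpoint $p=\frac m{m-1}$. For $m<n$ they fail below this endpoint. For $m=n$ no bubbles are needed, and uniform integrability can be dropped altogether (Theorem~\ref{thm3}). We do not obtain the asymptotic expansions of \cite{DHR,P}. Nor do we cover the data of infinite mass near $\partial\Omega$ that Hara \cite{H} allows for monotone equations without lower order terms.

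Section~\ref{sec2} contains the precise statements. In Section~\ref{sec3} we select the bubbles, separately at each dyadic height, by a covering argument. We then prove a decay lemma for a level iteration in the spirit of \cite{KM}. The main point is that the critical terms can be absorbed as soon as the flux through a ball exceeds the flux of the bubbles selected near it. Section~\ref{sec4} contains the proof of the pointwise bound and the examples showing sharpness. Section~\ref{sec5} deals with the oscillation estimate, Morrey data and the case $m=n$.

\section{Hypotheses and Main Results}\label{sec2}

We write $B_r(x)$ for an open ball, $|E|$ for Lebesgue measure and $t'=t/(t-1)$ for the conjugate of an exponent $t>1$. The solution and the data are extended by zero outside $\Omega$. For $0<\lambda<n$, the Morrey spaces $L^{p,\lambda}$ and $\mathcal R^{1,\lambda}$ are defined by the conditions $\int_{B_r}|g|^p\le Cr^\lambda$ and $|\nu|(B_r)\le Cr^\lambda$ for all balls $B_r$.

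Let $\varphi\in L^{m'}_{\rm loc}(\mr^n)$ and $\psi\in L^1_{\rm loc}(\mr^n)$ be non-negative. Let $|\nu|$ be finite on bounded sets and vanish on sets of zero $m$-capacity. All this holds for Morrey data. Put $d\sigma=\psi\,dx+d|\nu|$. For some $s>m$ and $\gamma,\Lambda>0$, for a.a. $x\in\Omega$ and all $(z,\xi)\in\mr\times\mr^n$, we assume:

\smallskip
$\bullet$ \textit{Growth conditions:}
\begin{equation}\label{4}
\begin{cases}
|\ba(x,z,\xi)|\le\Lambda\big(\varphi(x)+|z|^{s/m'}+|\xi|^{m-1}\big),\\[2pt]
|b(x,z,\xi)|\le\Lambda\big(\psi(x)+|z|^{s-1}+|\xi|^{m/s'}\big).
\end{cases}
\end{equation}

$\bullet$ \textit{Coercivity condition:}
\begin{equation}\label{5}
\ba(x,z,\xi)\cdot\xi\ge\gamma|\xi|^m-\Lambda|z|^s-\Lambda\varphi(x)^{m'}.
\end{equation}

A constant is \textit{structural} if it depends only on $n,m,s,\gamma,\Lambda$. Except in Theorem~\ref{thm3} and its proof, we assume
$$
1<m<n,\quad s\ge m^*,\qquad\text{and we set}\qquad k=\frac m{s-m},\quad \tau=\frac{n-m}{m-1}.
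$$
Then $k<\tau$ and $n/k\ge s$. Controlled growth is the case $s=m^*$, in which $k=(n-m)/m$ and $n/k=m^*$.

Let $D^{1,m}_0(\Omega)$ be the completion of $C_0^\infty(\Omega)$ in the norm $\|Du\|_{L^m}$. It equals $W^{1,m}_0(\Omega)$ if $\Omega$ is bounded. A \textit{weak solution} of \eqref{1} is a function $u\in D_0^{1,m}(\Omega)\cap L^{n/k}(\Omega)$ such that
\begin{equation}\label{6}
\int_\Omega\ba(x,u,Du)\cdot Dv\,dx+\int_\Omega b(x,u,Du)v\,dx+\int_\Omega v\,d\nu=0
\end{equation}
for all bounded quasicontinuous $v\in W^{1,m}_0(\Omega)$ with bounded support. Under controlled growth the condition $u\in L^{n/k}$ is automatic.

The size of the data on a ball, and their potential, are
$$
\fd(x,r)=\Big(r^{m-n}\int_{B_r(x)}\varphi^{m'}\Big)^{\frac1m}+\big(r^{m-n}\sigma(B_r(x))\big)^{\frac1{m-1}},\qquad
\mathcal P(x)=\int_0^\infty\fd(x,r)\,\frac{dr}r .
$$
The \textit{bubble} with centre $x_i$ and scale $\rho_i$ is
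$$
U_i(x)=\rho_i^{\tau-k}\big(\rho_i+|x-x_i|\big)^{-\tau}.
$$
Its height is $\rho_i^{-k}$, and $U_i(x)\le|x-x_i|^{-k}$.

\begin{theorem}\label{thm1}
Let $\Omega\subset\mr^n$ be any open set and assume \eqref{4} and \eqref{5}. There is a structural constant $C$ with the following property. For each weak solution $u$ of \eqref{1} there are $N\ge0$ points $x_i\in\Omega$ and scales $\rho_i>0$ such that
\begin{gather}
|u(x)|\le C\Big(\mathcal P(x)+\sum_{i=1}^NU_i(x)\Big)\qquad\text{for a.a. }x,\label{main1}\\
\#\{i\colon\rho_i^{-k}\ge t\}\le C\int_{\{|u|>t\}}|u|^{n/k}\,dx\qquad\text{for all }t\ge0.\label{count}
\end{gather}
In particular $N\le C\int_\Omega|u|^{n/k}dx$. If $s=m^*$, then in addition
\begin{equation}\label{real}
\big|B_{\rho_i}(x_i)\cap\{|u|>\rho_i^{-k}\}\big|\ge c\rho_i^n\qquad\text{for all }i,
\end{equation}
where $c>0$ depends only on the structure and on an upper bound for $\|Du\|_{L^m}$.
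\end{theorem}

By \eqref{real} and Rellich's theorem, along a bounded sequence of solutions every weak limit of the functions $\rho_i^ku(x_i+\rho_i\,\cdot)$ is non-zero. So each $U_i$ corresponds to an actual profile of the sequence.

For the second theorem we assume that $\mr^n\setminus\Omega$ is \textit{uniformly $m$-thick}:
\begin{equation}\label{3}
\mathrm{Cap}_m\big(\overline B_r(x)\setminus\Omega,B_{2r}(x)\big)\ge A_\Omega\,\mathrm{Cap}_m\big(\overline B_r(x),B_{2r}(x)\big)\quad\forall x\notin\Omega,\ r>0,
\end{equation}
where $A_\Omega>0$ and $\mathrm{Cap}_m$ is the variational $m$-capacity. For bounded $\Omega$ it is equivalent to ask this only for $r<r_0$, as in \cite{BPS}; the constant then changes in terms of $n$, $m$ and $r_0/\mathrm{diam}\,\Omega$.

\begin{theorem}\label{thm2}
Assume \eqref{4}, \eqref{5} and \eqref{3}. There are $\alpha_0\in(0,1)$ and $C$, depending only on the structure and on $A_\Omega$, such that each weak solution satisfies
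$$
|u(x)-u(y)|\le C\big(\Theta(x,|x-y|)+\Theta(y,|x-y|)\big)\qquad\text{for a.a. }x,y\in\mr^n,
$$
where, with the bubbles of Theorem~\ref{thm1},
$$
\Theta(x,d)=\int_0^\infty\min\Big\{1,\frac dr\Big\}^{\alpha_0}\fd(x,r)\,\frac{dr}r+\sum_{i=1}^N\min\Big\{1,\frac d{\rho_i+|x-x_i|}\Big\}^{\alpha_0}U_i(x).
$$
\end{theorem}

For Morrey data, the \textit{known quantities} are the structure, the exponents and norms in \eqref{2}, $\mathrm{diam}\,\Omega$, and $A_\Omega$ whenever \eqref{3} is assumed.

\begin{corollary}\label{crl}
Let $\Omega$ be bounded and assume \eqref{2}, \eqref{4} and \eqref{5}. Then each weak solution is bounded, and $|u|\le C(1+\sum_iU_i)$. If \eqref{3} holds, $0<\alpha<\alpha_0$ and $\alpha\le\beta$, then $u\in C^{0,\alpha}(\overline\Omega)$ and
$$
\frac{|u(x)-u(y)|}{|x-y|^\alpha}\le C\bigg(1+\sum_{i=1}^N\Big(\frac{U_i(x)}{(\rho_i+|x-x_i|)^\alpha}+\frac{U_i(y)}{(\rho_i+|y-x_i|)^\alpha}\Big)\bigg).
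$$
The constants depend only on the known quantities and on $\alpha$.
\end{corollary}

\begin{theorem}\label{thm3}
Let $m=n<s$, let $\Omega$ be bounded, and assume \eqref{2}, \eqref{4} and \eqref{5}. If $u\in W^{1,n}_0(\Omega)$ satisfies \eqref{6}, then $\|u\|_{L^\infty}\le C$. If \eqref{3} holds, then also $\|u\|_{C^{0,\alpha}(\overline\Omega)}\le C$. Here $\alpha>0$ depends only on the known quantities, and $C$ only on these and on $\|Du\|_{L^n}$.
\end{theorem}

\begin{remark}
By Corollary~\ref{crl}, a bound on $\|u\|_{L^{n/k}}$ alone gives a uniform H\"older estimate away from a bounded number of points. If the right-hand side of \eqref{count} is less than $1$ for some $t$, then all heights are less than $t$, and
$$
\|u\|_{L^\infty}\le C(1+Nt),\qquad [u]_{C^{0,\alpha}}\le C(1+Nt^{1+\alpha/k}).
$$
For $s=m^*$ the Sobolev inequality gives
$$
\int_{\{|u|>t\}}|u|^{m^*}\le C\Big(\int_{\{|u|>t/2\}}|Du|^m\Big)^{m^*/m},\qquad |\{|u|>t/2\}|\le C\Big(\frac{\|Du\|_{L^m}}t\Big)^{m^*}.
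$$
So such a $t$ is determined by $\|Du\|_{L^m}$ and the uniform integrability of $|Du|^m$. Thus Corollary~\ref{crl} and Theorem~\ref{thm3} contain \cite[Theorems~2.1 and~2.3]{BPS}.
\end{remark}

\section{Auxiliary Results}\label{sec3}

From now on $u$ is a weak solution, and $C$ is structural unless stated otherwise. The function $-u$ solves a problem with the same $\gamma,\Lambda,\varphi,\sigma$, so everything below applies to $-u$ as well. We put
$$
f=|u|^{s-1}+|Du|^{m/s'},\qquad \zeta=\frac nk-s+1\ge1,\qquad\chi=\frac{n(m-1)}{n-m}>m-1.
$$
From $k(s-m)=m$ we get
\begin{equation}\label{id}
k\zeta=n-m-k(m-1)=(m-1)(\tau-k),\qquad s-1-\chi=\frac{m\zeta}{n-m}.
\end{equation}

\subsection{Basic tools}

\begin{proposition}\label{Poi}
Let $1<m\le n$ and $g\in W^{1,m}(B_{r/2}(x))$. Suppose that $g$ vanishes on at least half of $B_{r/2}(x)$, or else that \eqref{3} holds, $B_{r/4}(x)\not\subset\Omega$ and $g$ vanishes quasi-everywhere outside $\Omega$. Then
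$$
\int_{B_{r/2}(x)}|g|^m\le C(n,m,A_\Omega)\,r^m\int_{B_{r/2}(x)}|Dg|^m .
$$
\end{proposition}

The first case is the usual Poincar\'e inequality. In the second, take $z\in B_{r/4}(x)\setminus\Omega$. Maz'ya's capacitary inequality (see \cite[Lemma~3.1]{KK}) gives the estimate on $B_{r/4}(z)$, and the Poincar\'e inequality extends it to $B_{r/2}(x)$.

The next result is used only in Example~\ref{ex1}.

\begin{proposition}[see \cite{KM}]\label{KMl}
If $0\le v\in W^{1,m}_{\rm loc}(\mr^n)$ and $-\Delta_mv=\m$ is a non-negative measure, then for a.a. $x$
$$
v(x)\ge c(n,m)\int_0^\infty\big(r^{m-n}\m(B_r(x))\big)^{\frac1{m-1}}\frac{dr}r .
$$
\end{proposition}

Call a level $l\in\mr$ \textit{admissible} for $B=B_r(x)$ if $l\ge0$ or $B\subset\Omega$. Let $\Phi$ be bounded, Lipschitz, piecewise $C^1$ and non-decreasing, and let it vanish on $(-\infty,l]$ for an admissible $l$. We set $\Phi'=0$ at the corners. Let $\eta\in C_0^\infty(B)$ satisfy $0\le\eta\le1$, $\eta=1$ on $B_{r/2}(x)$ and $|D\eta|\le4/r$. Then $\Phi(u)\eta^m$ is a test function in \eqref{6}. If $\delta\ge\fd(x,r)$, H\"older's inequality gives $r^{-1}\int_B\varphi\le C\delta^{m-1}r^{n-m}$. Hence \eqref{4} and \eqref{5} yield
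\begin{multline}\label{T}
\int_B\Phi'(u)\eta^m|Du|^m\le C\big(\delta\|\Phi'\|_\infty+\|\Phi\|_\infty\big)\delta^{m-1}r^{n-m}\\
+C\int_B\Big(\Phi'(u)|u|^s+\frac{\Phi(u)}r\big(\eta^{m-1}|Du|^{m-1}+|u|^{s/m'}\big)+\Phi(u)\eta^mf\Big).
\end{multline}
The equation will be used only through this inequality.

The \textit{excess} $X(l,B)$ of $u$ over the level $l$ in $B=B_r(x)$ is defined by
$$
X(l,B)^{m-1}r^{n-m}=J(l,B):=\int_{B\cap\{u>l\}}\Big(\frac{(u-l)^{m-1}}{r^m}+\frac{|Du|^{m-1}}r+f\Big).
$$
It is non-increasing in $l$. If $|l|\le3$ and $\delta\ge\max\{r,X(l,B)\}$, then
\begin{equation}\label{F}
\frac1r\int_{B\cap\{u>l\}}|u|^{s/m'}\le C\delta^{m-1}r^{n-m}.
\end{equation}
Indeed, the set $\{l<u\le6\}$ contributes at most $Cr^{n-1}\le C\delta^{m-1}r^{n-m}$. On $\{u>6\}$ we have $u\le2(u-l)$ and, by Young's inequality, $r^{-1}u^{s/m'}\le u^{s-1}+r^{-m}u^{m-1}$.

\subsection{Selection of the bubbles}

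Let $\ve_0\in(0,1)$ be a structural constant, to be fixed in Lemma~\ref{start}. For $T\in2^{\mathbb Z}$ consider the finite measure
$$
\m_T(E)=\int_{E\cap\{|u|>T\}}\Big(\frac T{|u|}\Big)^{\zeta/2}|u|^{n/k}=T^{\zeta/2}\int_{E\cap\{|u|>T\}}|u|^{s-1+\zeta/2}.
$$
A ball $B$ is \textit{$T$-heavy} if $\m_T(B)>\ve_0$.

\begin{lemma}\label{select}
There is a finite family $(x_i,\rho_i)$ satisfying \eqref{count}, and also \eqref{real} if $s=m^*$, such that for every $T\in2^{\mathbb Z}$
\begin{equation}\label{cover}
B_r(x)\text{ is $T$-heavy}\ \Longrightarrow\ \rho_i=T^{-1/k}\text{ and }|x-x_i|<5r\text{ for some }i.
\end{equation}
\end{lemma}

\begin{proof}
Fix $T$. By absolute continuity of $\m_T$, the radii of $T$-heavy balls are bounded away from zero. We select balls one at a time. Among the $T$-heavy balls disjoint from those already selected, we take one whose radius is at most twice the infimum of their radii. The process stops after at most $\m_T(\mr^n)/\ve_0$ steps. In each selected ball $B$ pick a point $x_i\in B\cap\{|u|>T\}$, and put $\rho_i=T^{-1/k}$.

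Any $T$-heavy ball $B_r(x)$ meets a selected ball. The first one it meets has radius at most $2r$, and so lies in $B_{5r}(x)$. This is \eqref{cover}. Summing a geometric series gives
$$
\sum_{T\ge t}\m_T(\mr^n)\le C\int_{\{|u|>t\}}|u|^{n/k},
$$
which proves \eqref{count}.

For $s=m^*$ we choose $x_i$ more carefully, arguing as in the vanishing lemma of Lions \cite{Li}. Replacing $u$ by $T^{-1}u(T^{-1/k}\,\cdot)$ preserves $\|Du\|_{L^m}$, so we may assume $T=1$. In the rest of this proof, constants may depend on a bound for $\|Du\|_{L^m}$. Let $S=B\cap\{|u|>1\}$. Since $\zeta=1$, we have $\int_S|u|^{m^*-1/2}>\ve_0$, and the H\"older and Sobolev inequalities give $|S|\ge c$. The function $v=(|u|-\frac12)_+$ satisfies $\int(v^m+|Dv|^m)\le C$. Tile $\mr^n$ by cubes $Q$ of diameter $1$. The Sobolev inequality on $Q$ gives
$$
|Q\cap S|^{1-m/n}\le C\int_Q(v^m+|Dv|^m).
$$
Therefore $|S|\le C\sup_Q|Q\cap S|^{m/n}$. So $|Q\cap S|\ge c$ for some $Q$, and we take $x_i\in Q\cap S$.
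\end{proof}

Given a family satisfying \eqref{cover}, define
\begin{gather*}
\fb(x,r)=r^{-\tau}\sum_{i\colon\rho_i+|x-x_i|<r}\rho_i^{\tau-k},\qquad\fe=\fd+\fb,\\
\E(x,r)=r+\fd(x,r)+\fb(x,6r).
\end{gather*}
Integrating term by term, we find
\begin{equation}\label{inte}
\int_0^\infty\fe(x,r)\,\frac{dr}r=\mathcal P(x)+\frac1\tau\sum_iU_i(x).
\end{equation}
Both $r^\tau\fd(x,r)$ and $r^\tau\fb(x,r)$ are non-decreasing in $r$, so
\begin{equation}\label{disc}
\fd(x,r)+\fb(x,6r)\le C\int_{6r}^{12r}\fe(x,t)\,\frac{dt}t .
\end{equation}

\begin{remark}[Scaling]\label{scal}
Let $M\in2^{\mathbb Z}$, $\rho=M^{-1/k}$ and $\tilde u(x)=u(\rho x)/M$. Multiply $\ba$ and $\varphi$ by $(\rho/M)^{m-1}$, multiply $b$, $\psi$ and $\nu$ by $\rho^mM^{1-m}$, and change variables. Since $\rho^mM^{s-m}=1$, the function $\tilde u$ solves a problem in $\rho^{-1}\Omega$ with the same structural constants. Since $\rho^nM^{n/k}=1$, we have $\widetilde\m_T(E)=\m_{MT}(\rho E)$. So the family $(x_i/\rho,\rho_i/\rho)$ satisfies \eqref{cover} for $\tilde u$, and
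$$
\tilde\fe(x,r)=M^{-1}\fe(\rho x,\rho r).
$$
Condition \eqref{3} is unchanged. The lemmas below use only property \eqref{cover} of the family, so they apply to $\tilde u$.
\end{remark}

\subsection{Decay of the excess}

\begin{lemma}\label{decay}
There are structural constants $K\ge2$, $\ve\in(0,1)$ and $R\in(0,\frac1{32K}]$, independent of $\ve_0$, such that the following holds if $\ve_0\le\ve^2$. Let $B=B_r(x)$ with $r\le R$, let $l\in[-3,3]$ be admissible for $B$, and suppose
$$
\max\{X(l,B),\E(x,r)\}\le\delta\le1 .
$$
Then $X(l+K\delta,B_{r/4}(y))\le\delta/2$ whenever $|y-x|\le r/4$.
\end{lemma}

\begin{proof}
Put $F=\delta^{m-1}r^{n-m}$, which plays the role of the flux through $B$, and let $B'=B_{r/2}(x)$. Since $r\le\delta$, we have $r^{n-1}\le F$. The constants $C$ below do not depend on $K$, $\ve$, $R$ or $\ve_0$.

\textit{Step 1: Truncations.} For $t\ge\delta$ we use \eqref{T} with $\Phi(z)=\min\{(z-l)_+,t\}$, as is customary for measure data \cite{BBG}. On $\{l<u<l+t\}$ either $|u|\le6$ or $0<u\le2(u-l)<2t$. So $|u|^s\le C+2tf$ there. Using $r^n\le tF$, $J(l,B)\le F$ and \eqref{F}, we obtain
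\begin{equation}\label{en}
\int_{B'\cap\{l<u<l+t\}}|Du|^m\le CtF .
\end{equation}
Also $r^{-m}\int_B\Phi(u)^m\le tJ(l,B)\le tF$. The Sobolev inequality for $\Phi(u)$ on $B'$ now gives
\begin{equation}\label{meas}
|B'\cap\{u>l+t\}|\le C\big(t^{1-m}F\big)^{\frac n{n-m}}=C(\delta/t)^\chi r^n .
\end{equation}

\textit{Step 2: The principal terms.} From now on $t$ runs over the values $2^jK\delta$, $j\ge0$. The layers $S_t=B'\cap\{l+t<u\le l+2t\}$ partition $B'\cap\{u>l+K\delta\}$. Put $z_t=r^{-m}t^{m-1}|S_t|/F$. Then $z_t\le C(\delta/t)^{\chi-m+1}$ by \eqref{meas}. By \eqref{en} and H\"older's inequality,
\begin{equation}\label{s2}
\sum_t\int_{S_t}\Big(\frac{(u-l)^{m-1}}{r^m}+\frac{|Du|^{m-1}}r\Big)\le CF\sum_t\big(z_t+z_t^{1/m}\big)\le CFK^{-\frac{\chi-m+1}m}.
\end{equation}

\textit{Step 3: The critical terms.} Put $y_t=t^{s-1}|S_t|/F$. On $S_t$ we have $|u|\le3+2t$, and $\sum_t|S_t|\le Cr^n\le CRF$. By \eqref{en},
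$$
\int_{S_t}|Du|^{m/s'}\le C(tF)^{1/s'}|S_t|^{1/s}=CFy_t^{1/s}.
$$
Hence
\begin{equation}\label{s3}
\sum_t\int_{S_t}f\le CRF+CF\sum_t\big(y_t+y_t^{1/s}\big).
\end{equation}
Choose $T\in2^{\mathbb Z}$ with
$$
2^{-\zeta}\ve<FT^\zeta\le\ve .
$$
By \eqref{id}, $F\le r^{n-m}\le r^{k\zeta}R^{k(m-1)}$. So if $R$ is small in terms of $\ve$, then $T\ge r^{-k}\ge3$.

For the low layers, \eqref{meas} and \eqref{id} give
\begin{equation}\label{low}
y_t\le C\big(Ft^\zeta\big)^{\frac m{n-m}}\le C\big(\ve(t/T)^\zeta\big)^{\frac m{n-m}}\qquad(t<2T).
\end{equation}

For the high layers we first show that $B$ is not $T$-heavy if $\ve<6^{m-n}$. Otherwise \eqref{cover} provides $i$ with $\rho_i=T^{-1/k}\le r$ and $\rho_i+|x-x_i|<6r$. Then, by \eqref{id},
$$
\delta^{m-1}\ge\fb(x,6r)^{m-1}\ge(6r)^{m-n}T^{-\zeta}\ge(6r)^{m-n}\frac F\ve=\frac{6^{m-n}}\ve\,\delta^{m-1},
$$
a contradiction. Thus $\m_T(B)\le\ve^2$. If $t\ge2T$, then $u>t-3\ge t/2\ge T$ on $S_t$. Therefore $T^{\zeta/2}(t/2)^{s-1+\zeta/2}|S_t|\le\ve^2$, that is,
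\begin{equation}\label{high}
y_t\le\frac{C\ve^2}{FT^\zeta}\Big(\frac Tt\Big)^{\zeta/2}\le C\ve\Big(\frac Tt\Big)^{\zeta/2}\qquad(t\ge2T).
\end{equation}
Summing the geometric series in \eqref{low} and \eqref{high} gives $\sum_t(y_t+y_t^{1/s})\le C\ve^{m/(ns)}$.

Since $B_{r/4}(y)\subset B'$, the estimates \eqref{s2} and \eqref{s3} yield
$$
X(l+K\delta,B_{r/4}(y))^{m-1}\le C\Big(K^{-\frac{\chi-m+1}m}+\ve^{\frac m{ns}}+R\Big)\delta^{m-1}.
$$
It remains to choose $K$ large, then $\ve$ small, and then $R$ small.
\end{proof}

We fix $K$, $\ve$, $R$ and always take $\ve_0\le\ve^2$. The following notion replaces an upper bound for $u$ on a ball. For $L\le3$ we write $u\preceq L$ \textit{in} $B$ if there is a pair $(l,\delta)$ such that
$$
l\ge-3\text{ is admissible for }B,\qquad X(l,B)\le\delta,\qquad l+4K\delta\le L .
$$

\begin{lemma}\label{iter}
Let $u\preceq L$ in $B_r(x)$, where $r\le R$.
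\begin{enumerate}
\item[(a)] If $L':=L+4K\E(x,r)\le3$ and $|y-x|\le r/4$, then $u\preceq L'$ in $B_{r/4}(y)$.
\item[(b)] If $L'':=L+4K\sum_{j\ge0}\E(x,4^{-j}r)\le3$ and $x$ is a Lebesgue point of $u$, then $u(x)\le L''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(l,\delta)$ be as in the definition and put $\delta'=\delta+\E(x,r)$. Then $4K\delta'\le L'-l\le6$, so $\delta'\le1$. Lemma~\ref{decay} gives the pair $(l+K\delta',\delta'/2)$ for $B_{r/4}(y)$. Its level is admissible, and
\begin{equation}\label{gain}
(l+K\delta')+4K\frac{\delta'}2\le L'-K\delta'.
\end{equation}
This proves (a). Iterating with $y=x$, we get pairs $(l_j,\delta_j)$ for the balls $B_{4^{-j}r}(x)$, with $l_j\le L''$ and $\delta_{j+1}=\frac12(\delta_j+\E(x,4^{-j}r))$. Thus $\delta_j\to0$. The mean of $(u-L'')_+^{m-1}$ over the $j$-th ball is at most $C\delta_j^{m-1}$, and (b) follows.
\end{proof}

\section{Global Pointwise Bounds}\label{sec4}

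\subsection{Proof of Theorem~\ref{thm1}}

Put $r_j=4^{-j}R$. We first show that the iteration can be started.

\begin{lemma}\label{start}
If the structural constant $\ve_0$ is small enough, then the condition $\int_0^{12}\fe(x,r)\frac{dr}r\le\ve_0$ implies
\begin{equation}\label{init}
\pm u\preceq2\ \text{ in }B_R(x),\qquad 4K\sum_{j\ge0}\E(x,r_j)\le\frac12 .
\end{equation}
\end{lemma}

\begin{proof}
The intervals $(6r_j,12r_j)$ are disjoint and $4K\sum_jr_j\le\frac16$. So the second claim follows from \eqref{disc}.

Also by \eqref{disc}, $\fd(x,1)+\fb(x,6)\le C\ve_0$. If $B=B_1(x)$ were $1$-heavy, \eqref{cover} would give $\fb(x,6)\ge6^{-\tau}$. This is impossible for small $\ve_0$. Hence, with $\varkappa=\zeta/(2s-2)$,
\begin{equation}\label{light}
\int_{B\cap\{u>1\}}u^{(1+\varkappa)(s-1)}\le\ve_0 .
\end{equation}
Use \eqref{T} on $B$ with $l=1$ and $\Phi(z)=1-z^{-\varkappa}$ for $z>1$. Since $s/m'\le s-1$, the integrands without $Du$ are controlled by \eqref{light}. For the others, Young's inequality gives on $\{u>1\}$, for $a\in\{m,s\}$ and any $\ve'>0$,
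\begin{equation}\label{Y}
(\eta|Du|)^{m/a'}\le\ve'\eta^m|Du|^mu^{-1-\varkappa}+C(\ve')u^{(1+\varkappa)(a-1)}.
\end{equation}
After absorption we obtain
$$
\int_{B\cap\{u>1\}}\eta^m|Du|^mu^{-1-\varkappa}\le C\big(\ve_0+\ve_0^{m-1}\big).
$$
Since $\eta=1$ on $B_R(x)$, another use of \eqref{Y} and \eqref{light} gives $J(1,B_R(x))\le CR^{-m}(\ve_0+\ve_0^{m-1})$. For small $\ve_0$ this means $X(1,B_R(x))\le\frac1{4K}$, so $u\preceq2$ in $B_R(x)$. The same applies to $-u$.
\end{proof}

Fix this $\ve_0$ and take the family of Lemma~\ref{select}. Then \eqref{count} holds, and so does \eqref{real} if $s=m^*$. Let $x$ be a Lebesgue point of $u$. By Lemma~\ref{iter}(b), \eqref{init} implies $|u(x)|\le\frac52$. By Lemma~\ref{start} and Remark~\ref{scal}, for every $M\in2^{\mathbb Z}$,
\begin{equation}\label{impl}
\int_0^{12M^{-1/k}}\fe(x,r)\,\frac{dr}r\le\ve_0M\quad\Longrightarrow\quad|u(x)|\le\frac52M .
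\end{equation}
The hypothesis holds for every dyadic $M\ge\ve_0^{-1}\int_0^\infty\fe(x,r)\frac{dr}r$. Therefore
$$
|u(x)|\le\frac5{\ve_0}\int_0^\infty\fe(x,r)\,\frac{dr}r,
$$
which is \eqref{main1} in view of \eqref{inte}.\hfill$\qed$

\subsection{Sharpness of the Hypotheses and of the Estimate}

\begin{example}[The estimate is two-sided for the model equation]\label{ex1}
Let $\Omega=\mr^n$ and $s=m^*$. Let $u\ge0$ be any weak solution of
$$
-\Delta_mu=u^{m^*-1}+\sigma,\qquad\sigma\ge0 .
$$
If $r>\rho_i+|x-x_i|$, then \eqref{real} and \eqref{id} give
$$
\int_{B_r(x)}u^{m^*-1}\ge c\rho_i^{n-k(m^*-1)}=c\rho_i^{(m-1)(\tau-k)}.
$$
By Proposition~\ref{KMl}, $u\ge c\mathcal P$ and $u\ge cU_i$ for each $i$. Since $N$ is bounded in terms of the energy,
$$
c\Big(\mathcal P+\sum_iU_i\Big)\le u\le C\Big(\mathcal P+\sum_iU_i\Big)\quad\text{a.e.},
$$
where $C=C(n,m)$ and $c>0$ depends also on a bound for $\|Du\|_{L^m}$.
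\end{example}

\begin{example}[The bubbles cannot be omitted]
Let $W=c(n,m)(1+|x|^{m'})^{-k}$, $k=\frac{n-m}m$, be the Aubin--Talenti solution of $-\Delta_mW=W^{m^*-1}$. For $0<\rho<1$ put $u_\rho=\rho^{-k}W(\cdot/\rho)-c_\rho$, where $c_\rho$ is chosen so that $u_\rho=0$ on $\partial B_1$. Then $-\Delta_mu_\rho=(u_\rho+c_\rho)^{m^*-1}$ in $B_1$ and $c_\rho\le C$. So \eqref{4} holds uniformly with $\psi=1$. The energies are bounded, while $u_\rho(0)\to\infty$ as $\rho\to0$.
\end{example}

\begin{example}[The linear bound on $N$ is optimal]
The function $w=c(n,m)(1-|x|^{m'})_+$ solves $-\Delta_mw=1$ in $B_1$. For a suitable $\Lambda$ we have $\Lambda(w^{s-1}+|Dw|^{m/s'})\ge1$ in $B_1$. Let $\Omega$ be the union of $\ell$ disjoint unit balls with centres $z_j$. Then $u=\sum_jw(\cdot-z_j)$ solves
$$
-\Delta_mu=\min\big\{1,\Lambda(|u|^{s-1}+|Du|^{m/s'})\big\}\quad\text{in }\Omega .
$$
Here $\mathcal P=0$ and $\int|u|^{n/k}=C\ell$. Suppose that $u\le C_1\sum_{i\le N}U_i$ with $N<\ell$. Since $U_i(x)\le|x-x_i|^{-k}$, each $z_j$ is within distance $(C_1\ell/w(0))^{1/k}$ of some $x_i$. For given $C_1$ and $\ell$, this is impossible if the centres are far enough apart.
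\end{example}

\begin{example}[The assumption $u\in L^{n/k}$ is optimal for $s>m^*$]
As in \cite[Example~4.1]{BPS}, the unbounded function $u=|x|^{-k}-1\in W_0^{1,m}(B_1)$ solves $-\Delta_mu=c(u+1)^{s-1}$. It belongs to weak $L^{n/k}$.
\end{example}

The need for $\beta>0$ in \eqref{2} is shown in \cite[Example~4.3]{BPS}. The remaining restriction, on $p$, is also needed. The construction is a staircase laminate, a device introduced by Faraco \cite{F}.

\begin{example}[The range $p\ge m'$ is optimal]
Let $m<n$, $1\le p<m'$ and $0<\lambda<n$. We construct a measurable function $A$ lying between two positive constants, a field $\bF\in L^{m'}(B_1)\cap L^{p,\lambda}(B_1)$, and an \textit{unbounded} $u\in W^{1,m}_0(B_1)$ such that
\begin{equation}\label{V}
V=A|Du|^{m-2}Du+\bF
\end{equation}
is divergence free. This equation satisfies \eqref{4} and \eqref{5} with $\varphi=|\bF|$, and with $\gamma,\Lambda$ depending on $n,m,p$. Put $d_0=m-(m-1)p>0$. Fix $\kappa>0$ with $\kappa<d_0/2$ and $2m\kappa/d_0<n-m$, and define $\epsilon>0$ by $(1+\epsilon)^2=2^\kappa$.

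\textit{Step 1: A cell.} Consider pairs $(v,V)$ with $v$ Lipschitz and $V$ bounded and divergence free. A pair is in the \textit{state} $(a,b)$ on an open set if $Dv=ae_1$ and $V=be_1$ there. A state that is a convex combination of two states differing in only one coordinate can be \textit{split} as follows. For the first coordinate, add $g=j^{-1}\eta(x)h(jx\cdot e_1)$ to $v$. For the second, add $(\partial_2g,-\partial_1g,0,\dots,0)$ to $V$, with $g=j^{-1}\eta(x)h(jx\cdot e_2)$. Here $h$ is a periodic sawtooth with the appropriate two slopes, $\eta$ is a cut-off equal to $1$ on most of the set, and $j$ is large. The new pair takes the two states on open subsets whose volume fractions are arbitrarily close to the weights. On the arbitrarily small remainder, $(Dv,V)$ is bounded in terms of the two states only.

Let $Z$ be a power of $2$. On the unit cube, split the state $(1,0)$ into $(1,1)$ and $(1,-1)$. Then, for $a=1,2,4,\dots,Z/2$ in turn, split
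\begin{align*}
(a,-a^{m-1})&=\tfrac{1+\epsilon}{2+\epsilon}\,(2a,-a^{m-1})+\tfrac1{2+\epsilon}\,(-\epsilon a,-a^{m-1}),\\
(2a,-a^{m-1})&=\tfrac{1+\epsilon}{2^{m-1}+\epsilon}\,\big(2a,-(2a)^{m-1}\big)+\tfrac{2^{m-1}-1}{2^{m-1}+\epsilon}\,(2a,\epsilon a^{m-1}).
\end{align*}
The states $(1,1)$, $(-\epsilon a,-a^{m-1})$ and $(2a,\epsilon a^{m-1})$ satisfy \eqref{V} with $\bF=0$ and $A\in\{1,\epsilon^{1-m},2^{1-m}\epsilon\}$. Elsewhere put $A=1$ and define $\bF$ by \eqref{V}. The state $(a,-a^{m-1})$ is reached with weight at most $a^{\kappa-m}$. If the remainders are small enough, then, with $C$ independent of $Z$,
$$
\int\big(|Dv|^m+|\bF|^{m'}\big)\le CZ^\kappa,\qquad\int|\bF|^p\le CZ^{\kappa-d_0}\le CZ^{-d_0/2}.
$$
Both $v-x\cdot e_1$ and $V$ have compact support in the cube.

\textit{Step 2: Assembling the cells.} Take disjoint cubes $Q_i\subset B_1$ of side $\ell_i=c2^{-i}$, and put $G_i=i/\ell_i$. Let $u_0=G_i\,\mathrm{dist}(\cdot,\partial Q_i)$ on $Q_i$, and $u_0=0$ elsewhere. The cube $Q_i$ consists of $2n$ pyramids on which $Du_0$ is constant. Fill them with the cubes of a fine grid. In each grid cube insert a rotated and rescaled cell, with $Dv$ multiplied by $G_i$, with $V$ and $\bF$ multiplied by $G_i^{m-1}$, and with $G_i^{2m/d_0}\le Z<2G_i^{2m/d_0}$. Outside the cells put $u=u_0$, $V=0$, $A=1$, and define $\bF$ by \eqref{V}.

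The mean of $|\bF|^p$ over each cell is at most $C$, and $\sup_{Q_i}|\bF|$ has a bound independent of the mesh. So, for a fine enough mesh, $|u-u_0|\le1$ and
$$
\int_{B_r\cap Q_i}|\bF|^p\le C\ell_i^{n-\lambda}r^\lambda\qquad\text{for all balls }B_r.
$$
Indeed, for $r$ below a threshold independent of the mesh this follows from the supremum bound. For larger $r$ and a fine mesh, the integral is at most $C\min\{r,\ell_i\}^n$. Summing over $i$ gives $\bF\in L^{p,\lambda}$. Moreover,
$$
\int_{B_1}\big(|Du|^m+|\bF|^{m'}\big)\le C\sum_i\ell_i^nG_i^{m+2m\kappa/d_0}<\infty .
$$
Thus $u\in W_0^{1,m}(B_1)$, the field $V\in L^{m'}$ is divergence free, and $\sup_{Q_i}u\ge i/2-1$.
\end{example}

\section{Global H\"older Continuity}\label{sec5}

In this section \eqref{3} is assumed wherever oscillations are estimated, and constants may then depend also on $A_\Omega$. We call $l_0\in[-3,3]$ a \textit{base level} for $u$ in $B=B_r(x)$ in either of two cases:
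\begin{itemize}
\item $B\subset\Omega$ and $u\le l_0$ on at least half of $B_{r/2}(x)$;
\item $B_{r/4}(x)\not\subset\Omega$ and $l_0=0$.
\end{itemize}
Every level $l\ge l_0$ is then admissible for $B$. The next lemma is a form of Moser's logarithmic estimate in which a small excess replaces an upper bound for $u$.

\begin{lemma}\label{log}
There are constants $0<\theta_1<\theta<\frac16$ with the following property. Let $l_0$ be a base level in $B=B_r(x)$, let $l_0<l\le3$, and put $H=l-l_0$. If $\max\{X(l,B),\E(x,r)\}\le\theta_1H$, then
$$
X(l-\theta H,B_{r/4}(x))\le\frac{\theta H}{8K}.
$$
\end{lemma}

\begin{proof}
The constants $C$ below do not depend on $\theta$ or $\theta_1$. Put $h=\theta H$, so that $r\le h\le1$. Define
$$
w=h+\min\{(l-u)_+,H\},\qquad\Phi(u)=w^{1-m}-(h+H)^{1-m},\qquad g=\log\frac{h+H}w .
$$
Then $\Phi(u)$ and $g$ vanish where $u\le l_0$. Also $\Phi(u)\le w^{1-m}\le h^{1-m}$, $\Phi'\le(m-1)h^{-m}$ and $\Phi'(u)|Du|^m=(m-1)|Dg|^m$.

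Apply \eqref{T} with $\delta=h$. The first term on its right-hand side is at most $Cr^{n-m}$. So is the integral over $\{u>l\}$, by \eqref{F} and $X(l,B)\le h$, because $\Phi'(u)=0$ there. On $\{l_0<u\le l\}$ we have $|u|\le3$ and $|Du|=w|Dg|$. The integrand there is at most
$$
Cr^{-m}+r^{-1}(\eta|Dg|)^{m-1}+w^{1-m/s}(\eta|Dg|)^{m/s'},
$$
and $w\le7$. Young's inequality and absorption give
$$
\int_{B_{r/2}(x)}|Dg|^m\le Cr^{n-m}.
$$
By Proposition~\ref{Poi}, $\int_{B_{r/2}(x)}g^m\le Cr^n$. On $S=B_{r/2}(x)\cap\{u>l-h\}$ we have $w<2h$, and hence $g>\log\frac1{2\theta}$. With $\kappa=(\log\frac1{2\theta})^{-m}<1$ and $S'=S\cap\{u\le l\}$, it follows that
$$
|S|\le C\kappa r^n,\qquad\int_{S'}|Du|^m\le Ch^mr^{n-m}.
$$
Using H\"older's inequality and $r\le h\le1$, we conclude that
\begin{align*}
J(l-h,B_{r/4}(x))&\le CJ(l,B)+C\frac{h^{m-1}}{r^m}|S|+C\int_{S'}\Big(\frac{|Du|^{m-1}}r+1+|Du|^{m/s'}\Big)\\
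&\le C\Big((\theta_1/\theta)^{m-1}+\kappa^{1/s}\Big)h^{m-1}r^{n-m}.
\end{align*}
Now choose first $\theta$ and then $\theta_1$ small.
\end{proof}

\begin{lemma}\label{red}
There is $\vartheta\in(0,1)$ with the following property. Let $u\preceq L$ in $B_r(x)$, where $r\le R$ and $L':=L+4K\E(x,r)\le3$. If $l_0<L$ is a base level in $B_r(x)$, then $u\preceq L'-\vartheta(L-l_0)$ in $B_{r/4}(x)$.
\end{lemma}

\begin{proof}
Take a pair $(l,\delta)$ as in the definition of $\preceq$. Raising $l$, we may assume $l+4K\delta=L$. Put $D=L-l_0$, $\delta'=\delta+\E(x,r)$ and $\theta_2=\min\{\frac{\theta_1}2,\frac1{8K}\}$.

If $\delta'\ge\theta_2D$, then \eqref{gain} gives $u\preceq L'-K\theta_2D$ in $B_{r/4}(x)$.

Otherwise $H=l-l_0=D-4K\delta\ge D/2$ and $\delta'\le\theta_1H$. Lemma~\ref{log} provides the pair $(l-\theta H,\frac{\theta H}{8K})$. So $u\preceq l-\theta H/2$ in $B_{r/4}(x)$, and $l-\theta H/2\le L-\theta D/4$.

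Thus we can take $\vartheta=\min\{K\theta_2,\theta/4\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

Define $\alpha_0\in(0,\frac12)$ by $4^{-\alpha_0}=1-\vartheta/2$. Let $x\ne y$ be Lebesgue points of $u$, and put $d=|x-y|$.

\textit{Step 1:} We show that if \eqref{init} holds at both $x$ and $y$, then
\begin{equation}\label{osc}
|u(x)-u(y)|\le C\sum_{i\ge0}\min\{1,d/r_i\}^{\alpha_0}\big(\E(x,r_i)+\E(y,r_i)\big).
\end{equation}
For $d>r_1$ this follows from $|u(x)|,|u(y)|\le\frac52$ and $\E(x,r_0)\ge R$. So let $d\le r_1$.

Write $B^j=B_{r_j}(x)$ and $\epsilon_j=4K\E(x,r_j)$. Starting from $L_0^\pm=2$, we construct numbers $L_j^\pm$ such that
$$
\pm u\preceq L_j^\pm\text{ in }B^j,\qquad L_j^\pm\le2+\sum_{i<j}\epsilon_i\le\frac52,\qquad O_j:=L_j^++L_j^->0 .
$$

\textit{Case 1: $B^{j+1}\not\subset\Omega$.} All earlier steps were also of this type, so $L_j^\pm>0$. Lemma~\ref{red} with $l_0=0$ allows $L_{j+1}^\pm=(1-\vartheta)L_j^\pm+\epsilon_j$.

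\textit{Case 2: $B^j\subset\Omega$.} Put $l_0=\frac12(L_j^+-L_j^-)$. Then $|l_0|\le\frac52$ and $L_j^\pm\mp l_0=O_j/2$. Either $l_0$ is a base level for $u$, or $-l_0$ is one for $-u$. For the corresponding sign, Lemma~\ref{red} allows $L_{j+1}=L_j-\vartheta O_j/2+\epsilon_j$. For the other sign, Lemma~\ref{iter}(a) allows $L_{j+1}=L_j+\epsilon_j$.

\textit{Case 3: $B^{j+1}\subset\Omega$ and $B^j\not\subset\Omega$.} This happens for at most one $j$. We take $L_{j+1}^\pm=L_j^\pm+\epsilon_j$.

In the first two cases $O_{j+1}\le4^{-\alpha_0}O_j+2\epsilon_j$, and in the third $O_{j+1}=O_j+2\epsilon_j$. Since $O_0=4\le C\epsilon_0$, we get
$$
O_j\le C\sum_{i\le j}(r_j/r_i)^{\alpha_0}\E(x,r_i).
$$

Choose $j$ with $r_{j+2}<d\le r_{j+1}$. By Lemma~\ref{iter}(a), $\pm u\preceq L_j^\pm+\epsilon_j$ in $B_{r_{j+1}}(y)$. By \eqref{init}, Lemma~\ref{iter}(b) applies to this ball and to $B^j$. Adding the bound for $\pm u(y)$ to the bound for $\mp u(x)$ gives
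$$
|u(x)-u(y)|\le O_j+C\sum_{i\ge j}\big(\E(x,r_i)+\E(y,r_i)\big),
$$
and \eqref{osc} follows.

\textit{Step 2:} Put
$$
I=\int_0^\infty\min\{1,d/r\}^{\alpha_0}\big(\fe(x,r)+\fe(y,r)\big)\frac{dr}r .
$$
Integrating $\fb$ term by term gives $I\le C(\Theta(x,d)+\Theta(y,d))$. So it suffices to prove $|u(x)-u(y)|\le CI$, and we may assume $I<\infty$. The condition
$$
\int_0^{12M^{-1/k}}\big(\fe(x,r)+\fe(y,r)\big)\frac{dr}r\le\ve_0M
$$
holds for large $M\in2^{\mathbb Z}$, and persists when $M$ increases. If it holds for every $M$, then $u(x)=u(y)=0$ by \eqref{impl}. Otherwise take the smallest $M$ for which it holds. The scaling of Remark~\ref{scal} divides both $|u(x)-u(y)|$ and $I$ by $M$, so we may assume $M=1$.

By Lemma~\ref{start}, \eqref{init} holds at $x$ and $y$. Hence \eqref{osc} and \eqref{disc} give
$$
|u(x)-u(y)|\le CI+C\sum_{i\ge0}\min\{1,d/r_i\}^{\alpha_0}r_i\le CI+C\min\{1,d\}^{\alpha_0}.
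$$
The condition fails for $M=\frac12$, that is,
$$
\int_0^{12\cdot2^{1/k}}\big(\fe(x,r)+\fe(y,r)\big)\frac{dr}r>\frac{\ve_0}2 .
$$
Therefore $\min\{1,d\}^{\alpha_0}\le CI$, and the proof is complete.\hfill$\qed$

\subsection{Morrey data and the case $m=n$}

\begin{proof}[Proof of Corollary~\ref{crl}]
By \eqref{2} and H\"older's inequality, $\fd(x,r)\le Cr^\beta$ for $r\le1$. Since $\Omega$ is bounded, $\fd(x,r)\le Cr^{1-n/m}$ for $r\ge1$. Hence $\mathcal P\le C$, and the first claim follows from Theorem~\ref{thm1}.

Moreover, $\fd(x,r)\le Cr^\alpha$ for all $r$. As $0<\alpha<\alpha_0$, the integral in $\Theta(x,d)$ is at most $Cd^\alpha$. For the bubbles we use $\min\{1,t\}^{\alpha_0}\le t^\alpha$. The second claim now follows from Theorem~\ref{thm2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Now the nonlinear terms can be treated as data. Put $\hat\varphi=\varphi+|u|^{s/n'}$ and $\hat\psi=\psi+f$, and define $\hat\fd$ accordingly. The norms $\|u\|_{L^{2s}}$ and $\|f\|_{L^{s'}}$ are bounded in terms of $\|Du\|_{L^n}$ and the known quantities. So H\"older's inequality gives
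$$
\hat\fd(x,r)\le C_1r^{\hat\beta}\quad\text{for }r\le1,\qquad\hat\beta=\min\{\beta,1/s\},
$$
with $C_1$ depending on the same quantities.

With these data, \eqref{T} holds without the terms containing $|u|^s$, $|u|^{s/m'}$ and $f$. In that form it also holds for $u/M$, for any $M>0$, with $\hat\fd/M$ in place of $\hat\fd$. Define $J$ without $f$, and take $\fb=0$. Then Lemma~\ref{decay} remains true. In Step~1 of its proof, the embedding $W^{1,n}\subset L^{2n}$ gives the bound $C(\delta/t)^\chi r^n$ in \eqref{meas} with $\chi=2(n-1)>n-1$. Step~2 is unchanged, and Step~3 is not needed. The proofs of Lemmas~\ref{iter}, \ref{log} and \ref{red}, and of \eqref{osc}, do not use $m<n$.

Take $M$ large in terms of $\|Du\|_{L^n}$ and the known quantities. Then $u/M$ satisfies \eqref{init} at every point. The first part follows from H\"older's inequality applied to $J(1,B_R)$, and the second from the bound on $\hat\fd$. Hence $|u|\le\frac52M$ a.e. If \eqref{3} holds, \eqref{osc} gives
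$$
|u(x)-u(y)|\le CM\sum_{i\ge0}\min\{1,|x-y|/r_i\}^{\alpha_0}r_i^{\hat\beta}\le CM|x-y|^\alpha
$$
with $\alpha=\min\{\hat\beta,\alpha_0/2\}$.
\end{proof}

\end{document}
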